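# Generic Local Hamiltonians: the Optimal Gap Exponent for Chains, and Gaplessness for Every Local Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an open chain or strip of length $n$ with independent Gaussian interactions almost surely has a gap of at most $n^{-1/3+o(1)}$ for complex terms and $n^{-1/2+o(1)}$ for real terms. The exponents do not depend on the local dimension or the width. The previous scaling was $n^{-1/36}$ for qubit chains, and reaching $n^{-1/4}$ was posed as an open problem. Our bound holds for a broad class of distributions and is optimal in that class. We also prove that on any connected graph of bounded degree, independent terms with Haar eigenvectors give excitation energies that become dense in $[0,\infty)$. The local eigenvalues are arbitrary as long as they are not all equal, so random projectors of every rank are included. The optimal exponent on rings and in higher dimensions remains open.

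---

The gap is the energy needed to excite a many-body system out of its ground state. A gap that survives in the large-size limit forces correlations to decay exponentially [1]. When it closes, its rate of closing sets the longest time scale of the low-energy physics. Since the existence of a gap is undecidable in general [2], it is natural to ask about typical systems.

Movassagh [3] showed that independent random local terms generically produce a gapless Hamiltonian. Somewhere in a large sample, a few spins are almost disconnected from the rest and have a small splitting. For $N$ Gaussian terms on spins of dimension $d$, each overlapping $z'$ others, he obtained the scaling $N^{-1/(z'd^4+4)}$. He asked whether other configurations could give $N^{-1/4}$. He also treated Haar random projectors of fixed rank at most $d(d-1)$ and certain other discrete spectra.

Later rigorous work on generic gaps has concentrated on the translation invariant case, where a gap occurs with positive or even high probability [4]. For disordered chains, power-law gaps are familiar from Griffiths theory and solvable models [5] and have been observed numerically [6]. We know of no earlier improvement of the exponent of [3] for generic interactions.

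This leaves two questions. Must the exponent deteriorate with the number of couplings that have to be made small? And does gaplessness depend on the local eigenvalues at all?

We answer the first question in the negative in one dimension. The only cost that matters is the von Neumann–Wigner codimension of a degeneracy [7]. This is $\beta+1$, where $\beta=1$ for real symmetric terms and $\beta=2$ for complex Hermitian terms. For Haar eigenvectors, we answer the second in the negative on every connected graph of bounded degree.

Theorem 1 gives the gap exponent under Assumption 1, and Corollary 1 specializes it to the Gaussian ensembles. Theorem 2 and Corollary 2 treat arbitrary local spectra. We explain the ideas after each theorem and give the full proofs in the Supplementary Material.

*Remark 1.* We list eigenvalues $\lambda_0\le\lambda_1\le\cdots$ with multiplicity and put $\Delta=\lambda_1-\lambda_0$. Ref. [3] uses the two lowest distinct eigenvalues. The conventions agree almost surely in Corollary 1, and Corollary 2 is stated for distinct eigenvalues.

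**Definition 1.** A local term is *$\delta$-weak* if it is within $\delta$ of a multiple of the identity in operator norm.

***Continuous local terms.***— Consider the open chain

$$H_n=\sum_{j=1}^{n}f_j+\sum_{j=1}^{n-1}h_j, \tag{1}$$

where $f_j$ acts on site $j$ and $h_j$ acts on sites $j,j+1$. The sites have a fixed finite dimension. All terms are independent, the $f_j$ have a common law, and so do the $h_j$. They are real symmetric if $\beta=1$ and Hermitian if $\beta=2$.

**Assumption 1.**

(a) $\mathbb E\,e^{c\|f_1\|+c\|h_1\|}<\infty$ for some $c>0$.

(b) For some $\alpha>0$ and all small $\delta$, $\;\mathbb P[h_1\text{ is }\delta\text{-weak}]\ge\delta^{\alpha}$.

(c) For some $k$, the Hamiltonian $H_k$ takes values in a real linear space $\mathcal V$ of Hermitian matrices (real symmetric if $\beta=1$). It has a density on $\mathcal V$ that is bounded away from zero near some $M\in\mathcal V$. The ground space of $M$ is two-dimensional. The Pauli matrices $\sigma_x,\sigma_z$ on that space, and $\sigma_y$ if $\beta=2$, are compressions of elements of $\mathcal V$.

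Part (b) is a quantitative form of the assumption in [3]. Part (c) says that a few sites can form a two-level system in a freely variable field.

**Theorem 1.** *Under Assumption 1, for every $0<\eta\le1/10$ and all sufficiently large $n$,*

$$\mathbb P\left[\Delta(H_n)>n^{-\frac1{\beta+1}+\eta}\right]\le e^{-n^{\eta}}. \tag{2}$$

*Consequently $\Delta(H_n)\le n^{-1/(\beta+1)+o(1)}$ almost surely.*

The proof is a dichotomy. Suppose that for all large $r$ it is extremely unlikely that $\Delta(H_r)\ge r^{-1/(\beta+1)}$. Then we are done.

Otherwise there are arbitrarily long segments that have such a gap and are not too rare. Their correlation length is much shorter than their length, so they screen out their surroundings very efficiently. Joining $O(\log(1/\epsilon))$ of them gives a buffer that screens to accuracy $\epsilon$. The buffer occurs with probability at least $\epsilon^{\theta}$, where $\theta$ is as small as we like.

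We place a two-level system between two buffers. The buffers renormalize its field, and a fixed point argument locates a bare field at which the renormalized one vanishes. Coming within $\epsilon$ of this point costs $\epsilon^{\beta+1}$ in probability. The whole chain then has gap $O(\epsilon)$, regardless of all the other terms.

### Example: Gaussian chains and strips, and optimality of the exponent

Let $\Gamma$ be a fixed finite graph, possibly a single vertex. Put a spin of dimension $d\ge2$ on each vertex of the Cartesian product of $\Gamma$ with a path of $n$ vertices.

**Corollary 1.** *With independent GUE terms on the edges, the gap is almost surely at most $n^{-1/3+o(1)}$. With GOE terms it is almost surely at most $n^{-1/2+o(1)}$.*

To check Assumption 1, regard each copy of $\Gamma$ as one site. Parts (a) and (b) are immediate. For (c), take $k=2$ and let $\mathcal V$ be the span of the possible edge terms, so that $H_2$ is a nondegenerate Gaussian vector in $\mathcal V$. This space contains every one-spin operator of the symmetry class. Let $M$ be the sum of $\mathrm{diag}(0,0,1,\dots,1)$ on one spin and $\mathrm{diag}(0,1,\dots,1)$ on each of the others.

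The discriminant of $H_n$ is a polynomial in the couplings, and it is nonzero for suitable one-spin fields. The spectrum is therefore almost surely simple, which justifies Remark 1. Corollary 1 thus goes past the $N^{-1/4}$ asked for in [3], in one dimension and for every $d$.

No larger exponent is possible in Theorem 1. Take $h_j=0$ and $f_j$ from the GOE or GUE, which satisfies Assumption 1 with $k=1$. The factor $|\lambda_1-\lambda_0|^\beta$ in the joint eigenvalue density gives $\mathbb P[\Delta(f_j)\le\epsilon]\le C\epsilon^{\beta+1}$. Since $\Delta(H_n)=\min_j\Delta(f_j)$,

$$\mathbb P\left[\Delta(H_n)\le t\,n^{-1/(\beta+1)}\right]\le Ct^{\beta+1}.$$

***Discrete and arbitrary local spectra.***— We now leave one dimension and drop Assumption 1. Let

$$H=\sum_{e}h_e, \tag{3}$$

where $e$ runs over the edges of a connected graph with $n$ vertices and maximum degree at most $z$. The spins have dimension $d\ge 2$, and the $h_e$ are independent with a common law. We say that they have *Haar eigenvectors* if this law is invariant under conjugation by $U(d^2)$, or by $O(d^2)$ for real terms.

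**Theorem 2.** *Suppose the terms have Haar eigenvectors and are not almost surely multiples of the identity. For every $S>0$ there are $c,C>0$, depending only on $S$, $z$ and the law, with the following property. For $0<\epsilon<1$, with probability at least*

$$1-C\epsilon^{-1}\exp\left(-c\,n\,\epsilon^{3z^2d^4}\right),$$

*every point of $[0,S]$ is within $\epsilon$ of an eigenvalue of $H-\lambda_0(H)$.*

The constructions in [3] need terms that act almost trivially on one of their two spins. For a fixed spectrum, this requires every multiplicity to be divisible by $d$.

We instead keep the interactions strong and freeze the neighbors of a small core. We arrange that the basis label of each neighbor is conserved and that label $1$ is always energetically best. The core then decouples exactly in a sector containing a ground state. Rotating the eigenvectors tunes its excitation energy continuously.

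**Corollary 2.** *Under the hypotheses of Theorem 2, along any sequence of such graphs of increasing size, the difference between the two lowest distinct eigenvalues tends to zero almost surely. In particular this holds for Haar random projectors of every rank from $1$ to $d^2-1$.*

Indeed, Theorem 2 at the point $2\epsilon$ gives an excitation energy in $[\epsilon,3\epsilon]$, and the Borel–Cantelli lemma applies. This energy is strictly positive, so the conclusion is unaffected by ground state degeneracy.

***Limitations and conclusions.***— Theorem 1 is an upper bound that is optimal over its class of distributions. We do not prove a matching lower bound for the chain with Gaussian bond terms, whose gap may close faster. The dichotomy also gives no explicit value for the size beyond which Eq. (2) holds.

Open boundaries are used in the first branch of the dichotomy. One-dimensionality is used in the second, where a long buffer has only two ends. The $N^{-1/4}$ question therefore remains open for rings and higher-dimensional lattices.

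Theorem 2 has no such geometric restriction. With Haar eigenvectors, the only ensembles that avoid a continuum above the ground state are those whose terms are scalars.

### References

[1] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

[2] T. S. Cubitt, D. Pérez-García and M. M. Wolf, Nature **528**, 207 (2015).

[3] R. Movassagh, Phys. Rev. Lett. **119**, 220504 (2017); arXiv:1606.09313.

[4] M. Lemm, arXiv:1903.00108; I. Jauslin and M. Lemm, Quantum **6**, 790 (2022); N. Hunter-Jones and M. Lemm, arXiv:2509.22438.

[5] F. Iglói and C. Monthus, Phys. Rep. **412**, 277 (2005); R. Juhász, arXiv:2206.11575.

[6] I. Pižorn, T. Prosen, S. Mossmann and T. H. Seligman, arXiv:0711.1218.

[7] J. von Neumann and E. Wigner, Phys. Z. **30**, 467 (1929).

[8] D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004); restated as Theorem 1 of arXiv:math-ph/0411042.

[9] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

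[10] W. De Roeck and M. Schütz, J. Math. Phys. **56**, 061901 (2015); arXiv:1501.04571.

[11] E. Hamza, S. Michalakis, B. Nachtergaele and R. Sims, J. Math. Phys. **50**, 095213 (2009).

---

# Supplementary Material

## Three known results

**Weyl's inequality.** For Hermitian $H$ and $V$, $\;|\lambda_j(H+V)-\lambda_j(H)|\le\|V\|$ for every $j$.

**Stability of the gap** [8]. There is a universal $c_0\in(0,1]$ with the following property. Take any number of blocks in a row, of any dimension, each with a Hamiltonian satisfying $\Delta\ge4g$. Couple adjacent blocks by terms of norm at most $c_0g$. Then the total Hamiltonian satisfies $\Delta\ge2g$.

**Lieb–Robinson bound** [9]. Let $K$ be a chain Hamiltonian with arbitrary on-site terms and bond terms of norm at most $J$. Let $A$ act on a set $Z$ of sites and on an auxiliary space where $K$ acts trivially. Write $A(t)=e^{itK}Ae^{-itK}$. Let $\Pi$ be the normalized partial trace over the sites farther than $w$ from $Z$, tensored with the identity on them. Then

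$$\|A(t)-\Pi A(t)\|\le C_0|Z|\,\|A\|\,e^{vJ|t|-w}, \tag{S1}$$

with universal constants $C_0$ and $v$.

This follows from the commutator bound of Nachtergaele and Sims, stated as Theorem 2.1 in [10], because $\Pi$ is an average of conjugations by unitaries on the traced sites. That bound does not depend on the local dimensions, so the auxiliary space can be merged with a site of $Z$.

## Proof of Theorem 1

We first prove three deterministic lemmas. Fix $\theta\in(0,1)$, $J\ge1$ and $g\in(0,1]$ with $2g\le\lambda_2(M)-\lambda_0(M)$. The last condition is void if $M$ is $2\times2$. For small $\epsilon>0$ put

$$\delta=\epsilon^\theta,\qquad \ell=3\log(1/\epsilon),\qquad p=\lceil3/\theta\rceil,\qquad w=\lceil(8vJ/g+1)\ell\rceil .$$

The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\epsilon\to0$. Their constants may depend on the fixed parameters but not on the configuration. The scalar part of a weak bond only shifts the energy, and we always discard it.

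### Local dressing of ground states

The first lemma uses Gaussian time averages as in [1] and is close to the local transformations of [10, 11]. We need a version in which part of the system is arbitrary and possibly gapless.

**Lemma 1.** *Assume the following.*

- *$K$ is a Hamiltonian on a chain of $O(\ell)$ sites, with bond terms of norm at most $J$, lowest eigenvalue $0$, and no spectrum in $(0,g)$. Let $P$ project onto its kernel.*
- *$L$ acts on a finite-dimensional auxiliary space and has lowest eigenvalue $0$.*
- *$V$ is Hermitian, acts on the auxiliary space and a set $Z$ of sites, and has $\|V\|=O(\delta)$.*

*Then there is an operator $T$ with $\|T\|=o(1)$, acting on the auxiliary space and the sites within distance $pw$ of $Z$, such that every normalized ground state $\Psi$ of $K+L+V$ satisfies*

$$\|\Psi-(1+T)P\Psi\|=O(\epsilon^2). \tag{S2}$$

*The estimates are uniform in $L$ and in the auxiliary space.*

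*Proof.* The ground energy $E$ satisfies $|E|\le\|V\|\le g/2$. Put $D=K+L-E$. Let $G$ be the inverse of $D$ on the range of $1-P$, extended by zero, so that $\|G\|\le2/g$. The eigenvalue equation gives $\Psi=P\Psi-GV\Psi$. Iterating and using $\delta^p\le\epsilon^3$, we get

$$\Psi=\sum_{j=0}^{p-1}(-GV)^jP\Psi+O(\epsilon^3). \tag{S3}$$

Let $A$ act on the auxiliary space and a set $Z'$ of sites. We claim that there is an operator $A'$, acting on the auxiliary space and the $w$-neighborhood of $Z'$, with

$$\|A'\|\le(8\ell/g)\|A\|,\qquad\|GAP-A'P\|=O(\epsilon^2)\|A\|. \tag{S4}$$

Let $t,t'$ be independent centered Gaussians of variance $8\ell/g^2$, and define

$$\widetilde G=-i\,\mathbb E\left[\int_0^te^{isD}\,ds\;\big(1-e^{it'K}\big)\right].$$

On a joint eigenvector with $D=x$ and $K=y$, this operator equals

$$\frac{1-e^{-4\ell x^2/g^2}}{x}\left(1-e^{-4\ell y^2/g^2}\right).$$

It vanishes if $y=0$. Otherwise $y\ge g$ and $x\ge g/2$, and it is within $4e^{-\ell}/g$ of $1/x$. Hence $\|G-\widetilde G\|=O(\epsilon^3)$.

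Since $KP=0$ and $K$ commutes with $L$,

$$\widetilde GAP=-i\,\mathbb E\left[\int_0^te^{is(L-E)}\big(A(s)-A(s+t')\big)\,ds\right]P .$$

Define $A'$ from the operator multiplying $P$ on the right-hand side by two changes. First, restrict the expectation to $|t|,|t'|\le t_0:=4\ell/g$. Second, replace each $A(\cdot)$ by $\Pi A(\cdot)$. Then $A'$ has the stated support, and $\|A'\|\le2t_0\|A\|$.

By the Gaussian tail bound, the first change costs $O(\sqrt\ell\,e^{-\ell})\|A\|$. By Eq. (S1), the second costs at most

$$2t_0C_0|Z'|\,e^{2vJt_0-w}\|A\|=O(\ell^2e^{-\ell})\|A\|.$$

Since $e^{-\ell}=\epsilon^3$, this proves Eq. (S4).

Now set $A_0=1$ and $A_{j+1}=-(VA_j)'$. By induction on $j<p$, the operator $A_j$ acts on the auxiliary space and within distance $jw$ of $Z$, and

$$\|A_j\|=O\big((\delta\ell)^j\big),\qquad\|(-GV)^jP-A_jP\|=O(\epsilon^2).$$

By Eq. (S3), $T=\sum_{j=1}^{p-1}A_j$ has the required properties. ∎

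### The rare region

Fix an integer $R$ with $2pw+3\le R=O(\ell)$. A *buffer* is a segment of $R$ sites whose terms have norm at most $J$ and whose own Hamiltonian has $\Delta\ge2g$.

By Assumption 1(c), choose $\beta+1$ elements $\tau_a\in\mathcal V$ whose compressions to the ground space of $M$ are the Pauli matrices $\sigma_a$. For $\beta=1$ these refer to a real basis. The $\tau_a$ are linearly independent. Fix a complement $\mathcal V'$ of their span in $\mathcal V$.

A *trap* is a stretch of the chain of the form

$$\cdots\ \sim\ \text{buffer}\ \sim\ \text{defect}\ \sim\ \text{buffer}\ \sim\ \cdots$$

in which each of the four bonds marked $\sim$ is $\delta$-weak. The defect consists of $k$ sites, treated from now on as a single site. Its Hamiltonian is

$$M+X+u\cdot\tau,\qquad X\in\mathcal V',\quad\|X\|\le\delta,\quad u\in\mathbb R^{\beta+1}.$$

Let $K_0$ be the sum of $M$ and the two buffer Hamiltonians, shifted to have ground energy zero. Its kernel is two-dimensional, and its other eigenvalues are at least $2g$. Let $P_0$ project onto the kernel and put $Q_0=1-P_0$.

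Let $V_0$ be the sum of $X$ and the two bonds next to the defect, so that $\|V_0\|\le3\delta$. Put $V(u)=V_0+u\cdot\tau$. Without its two outer bonds, the trap has Hamiltonian $K_0+V(u)$ up to a constant.

**Lemma 2.** *For small $\epsilon$, and any buffers, inner bonds and $X$ as above, there is a $u^*$ with $|u^*|\le4\delta$ for which $K_0+V(u^*)$ has $\lambda_0=\lambda_1\le\lambda_2-g$.*

*Proof.* Every Hermitian operator on the range of $P_0$, real symmetric if $\beta=1$, is uniquely of the form $Y=E-u\cdot\sigma$. Its norm is $|E|+|u|$. On the ball $\|Y\|\le4\delta$ define

$$\Phi(Y)=P_0V_0P_0-P_0V(u)Q_0\,\big[Q_0(K_0+V(u)-E)Q_0\big]^{-1}Q_0V(u)P_0 .$$

The inverse is taken on the range of $Q_0$. It exists because $\|V(u)\|$ and $|E|$ are $O(\delta)$. The first term has norm at most $3\delta$ and the second is $O(\delta^2)$. If $\beta=1$, all the matrices are real. Thus $\Phi$ maps the ball continuously into itself, and by Brouwer's theorem it has a fixed point $E-u^*\cdot\sigma$.

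The fixed point equation says that the $2\times2$ Schur complement of $K_0+V(u^*)-E$ vanishes. Hence $E$ is a twofold eigenvalue. By Weyl's inequality, $\lambda_2\ge2g-O(\delta)\ge E+g$, so $E$ is the ground energy. ∎

Call the trap *tuned* if $|u-u^*|\le\epsilon$ for some $u^*$ with the properties in Lemma 2.

**Lemma 3.** *For small $\epsilon$, a chain containing a tuned trap has $\Delta(H_n)\le C_1\epsilon$, whatever its other terms are. The constant $C_1$ depends only on the $\tau_a$.*

*Proof.* By Weyl's inequality, it suffices to prove $\Delta(H_n)=o(\epsilon)$ when $u=u^*$. Let $K$ be $K_0+V(u^*)$ shifted to have ground energy zero, and let $P$ project onto its two-dimensional kernel. Note that $\|K\|=O(\ell)$.

*Step 1: dressing the Pauli matrices.* Apply Lemma 1 to $K_0$ and $V(u^*)$, with no auxiliary space. It gives an operator $T$ acting within distance $pw+1$ of the defect, with $\|T\|=o(1)$ and

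$$\psi=(1+T)P_0\psi+O(\epsilon^2)\|\psi\|\qquad\text{for all }\psi\in\ker K. \tag{S5}$$

In particular $\|Q_0P\|=o(1)$. So $P_0$ maps $\ker K$ bijectively onto $\ker K_0$, with an inverse of norm at most $2$.

Regard $\sigma_x$ and $\sigma_z$ as operators on the defect that vanish on the complement of the ground space of $M$. For $a=x,z$ put

$$\Sigma_a=(1+T)\sigma_a(1+T)^{-1}=\sigma_a+o(1).$$

Given a unit vector $\psi\in\ker K$, choose $\psi'\in\ker K$ with $P_0\psi'=\sigma_aP_0\psi$. Using Eq. (S5) for both vectors,

$$\Sigma_a\psi=(1+T)\sigma_aP_0\psi+O(\epsilon^2)=\psi'+O(\epsilon^2).$$

Since $K\psi=K\psi'=0$, it follows that

$$\|[K,\Sigma_a]P\|=O(\ell\epsilon^2). \tag{S6}$$

*Step 2: attaching the rest of the chain.* Up to a constant, $H_n=K+L+W$. Here $W$ is the sum of the two outer weak bonds, and $L$ is the Hamiltonian of all remaining sites, shifted to have ground energy zero.

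Let $\Psi$ be a normalized ground state of $H_n$. Apply Lemma 1 again, with the remaining sites as the auxiliary space and $Z$ the two outermost buffer sites. This gives

$$\Psi=(1+T')P\Psi+O(\epsilon^2),\qquad\|T'\|=o(1). \tag{S7}$$

The operator $T'$ acts only at distance at least $R-pw\ge pw+3$ from the defect. The commutator $[H_n,\Sigma_a]=[K,\Sigma_a]$ acts within distance $pw+2$ of the defect, so it commutes with $T'$. Equations (S6) and (S7) then give

$$\|(H_n-\lambda_0)\Sigma_a\Psi\|=\|[K,\Sigma_a]\Psi\|\le\|(1+T')[K,\Sigma_a]P\Psi\|+O(\ell\epsilon^2)=O(\ell\epsilon^2). \tag{S8}$$

*Step 3: an orthogonal trial state.* By Eq. (S7) and $\|Q_0P\|=o(1)$, we have $\Psi=P_0\Psi+o(1)$. Therefore $\|\sigma_a\Psi\|=1-o(1)$. Also

$$\langle\Psi,\sigma_x\Psi\rangle^2+\langle\Psi,\sigma_z\Psi\rangle^2\le1,$$

because $\|\sigma_x\cos\varphi+\sigma_z\sin\varphi\|=1$ for every $\varphi$. So for at least one $a$, the component $\xi$ of $\Sigma_a\Psi$ orthogonal to $\Psi$ has norm at least $2^{-1/2}-o(1)$. By Eq. (S8),

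$$\Delta(H_n)\,\|\xi\|\le\|(H_n-\lambda_0)\xi\|=O(\ell\epsilon^2).$$

Hence $\Delta(H_n)=o(\epsilon)$. ∎

### The dichotomy

Put $\gamma=1/(\beta+1)\le1/2$. Call an integer $r$ *good* if

$$\mathbb P\left[\Delta(H_r)\ge r^{-\gamma}\text{ and every term of }H_r\text{ has norm}\le r^{1/8}\right]\ge e^{-r^{1/8}}. \tag{S9}$$

*Case 1: finitely many integers are good.* For large $n$, Assumption 1(a) and a union bound give

$$\mathbb P\left[\Delta(H_n)\ge n^{-\gamma}\right]\le e^{-n^{1/8}}+Cn\,e^{-cn^{1/8}}\le e^{-n^{1/10}}.$$

This implies Eq. (2).

*Case 2: infinitely many integers are good.* Put $\kappa=4\alpha+\dim\mathcal V+1$ and $\theta=\eta/(2\kappa)$. This fixes $p$. We will choose a large good $r$, independent of $\epsilon$ and $n$, and set

$$g=r^{-\gamma}/4,\qquad J=r^{1/8},\qquad m=\lceil(2pw+3)/r\rceil,\qquad R=mr .$$

For large $r$, the condition relating $g$ to $M$ holds. By Assumption 1(b), a bond is then $c_0g$-weak with probability at least $(c_0g)^\alpha\ge e^{-r^{1/8}}$.

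Divide $R$ consecutive sites into $m$ blocks of length $r$. Suppose each block satisfies the event in Eq. (S9) and each bond between blocks is $c_0g$-weak. By stability of the gap, these sites form a buffer. The conditions are independent, so two disjoint segments are both buffers with probability at least $\exp(-4mr^{1/8})$.

Since $J/g\le4r^{5/8}$, there is a universal $C_2$ with

$$4mr^{1/8}\le C_2\,p\,r^{-1/4}\log(1/\epsilon)+4r^{1/8}.$$

Fix a good $r$ that is large enough for the preceding conditions and also satisfies $C_2pr^{-1/4}\le\theta/2$. For small $\epsilon$, the two buffers then occur with probability at least $\epsilon^\theta$.

The four $\delta$-weak bonds occur with probability at least $\delta^{4\alpha}$. The defect Hamiltonian is independent of the buffers and these bonds, and it has the law of $H_k$. By Lemma 2, for each $X$ with $\|X\|\le\delta$, the tuned values of $u$ include a ball of radius $\epsilon$ lying within $O(\delta)$ of the origin. Being tuned is a closed condition, so it is measurable. By Fubini's theorem and Assumption 1(c), its conditional probability is at least $c\,\delta^{\dim\mathcal V}\epsilon^{\beta+1}$.

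A given window of $2R+k+2=O(\ell)$ original sites therefore holds a tuned trap with probability at least $c\,\epsilon^{\beta+1+\kappa\theta}$. Disjoint windows are independent.

Choose $\epsilon$ by $C_1\epsilon=n^{-\gamma+\eta}$. Then $\epsilon\to0$, and the chain contains at least $cn/\log n$ disjoint windows. Lemma 3 gives

$$\mathbb P\left[\Delta(H_n)>n^{-\gamma+\eta}\right]\le\exp\left(-\frac{c\,n\,\epsilon^{\beta+1+\kappa\theta}}{\log n}\right)\le\exp\left(-\frac{c'\,n^{3\eta/2}}{\log n}\right),$$

where we used $\beta+1\ge2$ and $\kappa\theta=\eta/2$. This implies Eq. (2) for large $n$.

In both cases, the almost sure statement follows from the Borel–Cantelli lemma along a sequence $\eta\to0$. ∎

## Proof of Theorem 2

*Step 1: a likely spectrum.* The space of local terms has real dimension at most $d^4$. Choose a closed cube in it that has positive probability and contains no scalar matrix. Repeatedly halve its sides, each time keeping a most probable subcube. The cubes shrink to a nonscalar matrix $h^*$ with

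$$\mathbb P\big[\|h_e-h^*\|\le\rho\big]\ge c\rho^{d^4}\qquad(0<\rho\le1). \tag{S10}$$

Call a real symmetric matrix *admissible* if it has the same eigenvalues as $h^*$, with multiplicity. By invariance, Eq. (S10) holds with $h^*$ replaced by any admissible matrix. The admissible matrices form a single orbit of $SO(d^2)$, so they form a connected set.

After shifting all terms by a common scalar, the eigenvalues of $h^*$ are $0=\nu_1\le\cdots\le\nu_{d^2}$, with $\nu_{d^2}>0$. For $a=1,\dots,d$ put

$$B_a=\mathrm{diag}(\nu_{(a-1)d+1},\dots,\nu_{ad}).$$

Then $B_a\ge B_1$ for every $a$.

*Step 2: freezing the neighbors.* Let $\mathcal C$ be a set of vertices, the core. Let $\mathcal F$ be the set of its neighbors outside $\mathcal C$. On each edge $xy$ with $x\in\mathcal F$, place the admissible term

$$\sum_{a=1}^d|a\rangle\langle a|_x\otimes\big(U_{xy}B_aU_{xy}^{\mathsf T}\big)_y. \tag{S11}$$

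Here $U_{xy}\in SO(d)$ is arbitrary if $y\in\mathcal C$ and is the identity otherwise. For an edge inside $\mathcal F$, choose either orientation.

Whatever the other terms are, $H$ is now block diagonal in the basis labels of the spins in $\mathcal F$. Term by term, the block with all labels equal to $1$ lies below every other block in the operator order. It therefore contains a ground state.

No edge joins $\mathcal C$ to a vertex outside $\mathcal C\cup\mathcal F$. This block thus has the form $H_{\mathcal C}\otimes\mathbb I+\mathbb I\otimes H_{\rm rest}$, where

$$H_{\mathcal C}=\sum_{e\subset\mathcal C}h_e+\sum_{xy:\ x\in\mathcal F,\ y\in\mathcal C}\big(U_{xy}B_1U_{xy}^{\mathsf T}\big)_y .$$

Hence every excitation energy $\lambda_j(H_{\mathcal C})-\lambda_0(H_{\mathcal C})$ is an excitation energy of $H$.

*Step 3: a tunable core.* We may assume that $n$ is large, since otherwise the theorem is trivial for large $C$. By connectedness, every vertex $x$ then has a vertex $x'$ at distance exactly two. Let $y$ be a common neighbor of $x$ and $x'$, and let $q\ge2$ be its degree. Let $\mu<d^2$ be the multiplicity of the eigenvalue $0$ of $h^*$.

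In each of three cases we give a core and two admissible configurations in which $H_{\mathcal C}$ has different ground state multiplicities.

(i) Suppose $\mu=1$. Take $\mathcal C=\{y\}$. With no rotations, $H_{\mathcal C}=qB_1$ has a simple ground state. Now rotate the $j$th edge at $y$ by the angle $\pi j/q$ in the plane of the first two basis vectors, for $j=1,\dots,q$. This gives

$$H_{\mathcal C}=q\,\mathrm{diag}(\nu_2/2,\nu_2/2,\nu_3,\dots,\nu_d),$$

whose ground state multiplicity is two.

(ii) Suppose $2\le\mu<d$. Take $\mathcal C=\{y\}$. With no rotations the multiplicity is $\mu$. Rotating one edge by $\pi/2$ in the plane of the first and last basis vectors reduces it to $\mu-1$.

(iii) Suppose $\mu\ge d$, so that $B_1=0$. Take $\mathcal C=\{x,y,x'\}$, so that $H_{\mathcal C}=h_{xy}+h_{yx'}$. Choose both terms diagonal. Let $n_a$ and $n_a'$ count their zero entries in which $y$ has label $a$. Any vectors in $\{0,\dots,d\}^d$ with sum $\mu$ can occur, and

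$$\dim\ker H_{\mathcal C}=\sum_an_an'_a .$$

Since $0<\mu<d^2$, we can choose $(n_a)$ nonconstant. Taking $n'_a=n_a$ gives a kernel of dimension greater than $\mu^2/d$. Alternatively, take each $n'_a\in\{\lfloor\mu/d\rfloor,\lceil\mu/d\rceil\}$, ordered oppositely to $(n_a)$. The kernel is then nonzero, because every $n'_a\ge1$. Its dimension is at most $\mu^2/d$ by Chebyshev's sum inequality. Since $H_{\mathcal C}\ge0$, these kernels are the ground spaces.

In each case let $j+1$ be the larger of the two multiplicities. The continuous function $\lambda_j(H_{\mathcal C})-\lambda_0(H_{\mathcal C})$ is zero at one configuration and positive at the other. The configurations form a connected set, so this function takes every value in some interval $[0,s_0]$. Since $q\le z$, we can choose $s_0>0$ depending only on $h^*$ and $z$.

The construction prescribes at most $3z^2$ terms, all within distance $4$ of $x$.

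*Step 4: counting.* Let $b=\lceil S/s_0\rceil$. Choose at least $cn$ vertices at mutual distance at least $10$, and attach a core to each as in Step 3. Their prescribed edge sets are disjoint. Divide the cores into $b$ groups of nearly equal size.

Fix $s\in[0,S]$. For each core, fix a configuration with excitation energy $s/b$. Call the core *successful* if each of its prescribed terms is within $\rho=\epsilon/(12z^2b)$ of that configuration. By Eq. (S10), the cores succeed independently, each with probability at least $c\,\epsilon^{3z^2d^4}$. Thus every group contains a success, except with probability at most $b\exp(-cn\epsilon^{3z^2d^4})$.

Select one successful core in each group and replace its terms by the exact ones. This changes $H$ by at most $\epsilon/4$ in norm. Apply Step 2 to the union of the selected cores. They do not interact, so their excitation energies add, and the modified Hamiltonian has the excitation energy $s$. By Weyl's inequality, $H$ has an excitation energy within $\epsilon/2$ of $s$.

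A union bound over an $\epsilon/2$-net of $[0,S]$ with $O(1/\epsilon)$ points completes the proof. ∎
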